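\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\dist}{\mathrm{dist}}

\title{An Approximation Scheme for Capacitated $k$-Means in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $k$-means with uniform capacities when neither the capacities nor the number of centers may be violated. We give a quasi-polynomial time approximation scheme (QPTAS) for points in $\R^2$. It works for every power $p>1$ of the distance, and it can also enforce the two-sided bounds on cluster sizes that arise in redistricting.

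A QPTAS for all doubling metrics was stated by Cohen-Addad [SODA 2020]. A short reduction shows that for $p>1$ no such scheme exists even in $\R^3$, unless NP has randomized quasi-polynomial algorithms. The planar case therefore needs a proof that uses planarity. Ours decomposes the plane in a conformal metric determined by the density of the clients, and repairs the resulting errors by relaying clients through dense areas.
\end{abstract}

\section{Introduction}

The capacitated $k$-means problem asks to split a set of points into $k$ clusters of size at most $U$, minimizing the sum of the squared distances from the points to their cluster centers. Using distances instead of squared distances gives capacitated $k$-median. Without capacities, both problems have polynomial-time approximation schemes in every fixed dimension~\cite{CKM,FRS,CFS}. With capacities much less is known. In general metrics the best published ratio for $k$-median is $O(\log k)$~\cite{ABM}, and the published constant factors exceed either the capacities or the number of centers, see~\cite{DL}. A recent constant-factor algorithm in low dimension also opens $(1+\eps)k$ centers~\cite{CMD}.

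For $k$-median in the plane, Arora, Raghavan and Rao~\cite{ARR} gave a QPTAS that exceeds the capacities by a factor $1+\eps$, and Cohen-Addad~\cite{CA} gave a PTAS that respects them. There is also a QPTAS for $k$-median in minor-free metrics~\cite{CLPP}. These algorithms force clients to take detours that are short in expectation. Squared distances are harder, because a rare long detour is then expensive.

Theorem~1.2 of~\cite{CA} states a QPTAS for all powers $p$ of the distance in all doubling metrics, and it is still quoted as the state of the art~\cite{CMD}. Theorem~\ref{thm:hard} below shows that for $p>1$ this statement fails in $\R^3$, under a standard complexity assumption. The proof in~\cite{CA} does not distinguish $\R^2$ from $\R^3$. So, to our knowledge, no approximation scheme for capacitated $k$-means in the plane has been established. Theorem~\ref{thm:hard} does not concern the results of~\cite{CA} for $p=1$.

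\paragraph{Application to redistricting.}
The planar $k$-means case is one of the main motivations of~\cite{CA}. A region has to be divided into a legally fixed number of districts of nearly equal population. Fryer and Holden~\cite{FH} measure the compactness of a plan by the squared distances between voters in the same district. For districts of equal size, this is the $k$-means cost up to a fixed factor. The population constraint is two-sided, so we allow a lower bound on the cluster sizes as well.

\subsection{Our Results}

\begin{definition}
An instance consists of a multiset $C$ of \emph{clients}, a set $F$ of \emph{candidates}, and integers $k$ and $0\le\lambda\le U$. A \emph{solution} places $k$ centers at points of $F$, where several centers may share a point, and assigns each client $c$ to a center $\sigma(c)$. Every center must serve between $\lambda$ and $U$ clients. The cost is $\sum_c|c-\sigma(c)|^p$.
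\end{definition}

The uniform capacitated problem is the case $\lambda=0$, and $k$-means is the case $p=2$. We write $n$ for the number of input points.

\begin{theorem}\label{thm:main}
Fix $p>1$. There is a randomized algorithm that, given $\eps>0$ and a feasible instance in $\R^2$ with $\lambda=0$ or $\lambda\ge U/2$, runs in time $n^{(\log n/\eps)^{O(1)}}$ and outputs a solution that is $(1+\eps)$-approximate with probability at least $1/2$. The set $F$ may be any finite set or all of $\R^2$.
\end{theorem}

The restriction to the plane is necessary.

\begin{theorem}\label{thm:hard}
Fix $p>1$. In $\R^3$, with $\lambda=0$ and $F$ finite, it is NP-hard to approximate the problem within some constant factor larger than $1$. This remains true if no two centers may share a candidate.
\end{theorem}

Theorem~\ref{thm:main} has two limitations. The running time is quasi-polynomial, and we do not know whether there is a PTAS. The proof also uses that centers may share a location. This is no restriction for the usual $k$-means problem, where $F=\R^2$.

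\subsection{Techniques}

Consider a \emph{wire}: a chain of points at spacing $1/g$, each holding $U$ clients and a center. One extra client can be passed along a wire of length $\ell$ by shifting one client at each point. This costs $\ell g^{1-p}$, which is almost nothing when $p>1$ and $g$ is large. So the price of moving excess load is unrelated to Euclidean distance, and a quad-tree has no reason to respect it. In $\R^3$ wires can realize any graph, which gives Theorem~\ref{thm:hard}. In the plane they cannot cross.

We therefore use two metrics. Let $r(x)$ be, roughly, the radius of the smallest disk around $x$ that contains $U/4$ clients, and let $\delta$ be the metric with length element $r^{p-1}\,ds$. It models the price of moving excess load. It need not be doubling, but it is planar, so we can decompose it with the embedding of~\cite{CLPP}. Our dynamic program solves a relaxed problem in which a client first moves to some point $y$ at the true cost, and then \emph{slides} from $y$ to its center at a cost that is a large multiple of $\delta$.

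Two structural results make this work. Proposition~\ref{prop:steps} says that in an optimal solution, all but a small part of the cost is due to clients whose segments cross few dense areas. Such a segment is rarely distorted by the decomposition, even in the Euclidean metric, so little sliding is needed. Proposition~\ref{prop:repair} turns any relaxed solution into a true one. This is not immediate, because the relaxed solution may overload a wire, or slide along a wire whose clients have all left.

Where clients are sparse, sliding is too expensive. There we adapt the treatment of badly cut points from~\cite{CA,CFS}: we fall back on a reference solution, and improve that solution over several rounds.

We borrow several other ideas. The metric $\delta$ is a capacitated analogue of the nearest-neighbor metric studied in~\cite{CMS}. Wires, and the contrast between $\R^2$ and $\R^3$, appear in the work of de Berg et al.~\cite{BNSWW} on tours under squared distances. Lemma~\ref{lem:relay} is a discrete $\ell_p$ version of an inequality of Peyre~\cite{Pey}. Exchanging centers along a forest, as in Proposition~\ref{prop:save}, goes back to~\cite{PTW}.

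\subsection*{Organization of the Paper}
Section~\ref{sec:prelim} contains preliminaries. Section~\ref{sec:dec} defines the relaxed problem and shows that it has a cheap solution, using results proved in Section~\ref{sec:struct}. Sections~\ref{sec:qptas} and~\ref{sec:hard} prove the two theorems.

\section{Preliminaries}\label{sec:prelim}

Hidden constants depend only on $p$, and $\eps$ is smaller than a suitable such constant. Put $\Lambda=\log n$. We may assume that $n$ exceeds any fixed power of $\Lambda/\eps$, since otherwise exhaustive search is fast enough. We may also assume $k\le|C|$. Distances need only be computed to polynomially many bits, and we ignore this.

\paragraph{Finitely many candidates.}
Suppose $F=\R^2$. A cluster whose diameter $D$ is attained by $c,c'$ costs at least $(D/2)^p$, and its best center lies within $D$ of $c$. By Minkowski's inequality, moving that center by $\eps D/n$ increases the cost by a factor $1+O(\eps)$. So we can replace $F$ by the clients together with, for each pair $c,c'$, a grid of side $\eps|c-c'|/n$ in the disk of radius $|c-c'|$ around $c$. From now on $F$ is finite.

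\paragraph{Bounded coordinates.}
Guess the largest distance $D^*$ between a client and its center in an optimal solution. The case $D^*=0$ is trivial. Otherwise scale so that $D^*=n^4$, which gives $\opt\ge n^4$. Join input points at distance at most $D^*$. The optimal solution splits over the components of this graph, and a knapsack dynamic program can distribute the $k$ centers among them. Rounding all points to $\mathbb Z^2$ changes the $p$th root of any cost by at most $2n^{1/p}$.

It thus suffices to consider a feasible instance with integer points in a square of side $O(n^5)$, and to find with high probability a solution of cost
\begin{equation}\label{eq:goal}
(1+O(\eps))\,\opt+O(n^2).
\end{equation}
Here $n$ is still the size of the whole input. Replacing $U$ by $\min(U,|C|)$, we assume $U\le|C|$.

\subsection{The Local Scale}

Let $q=\lceil U/4\rceil$. For a multiset $Y$ of $|C|$ points, let $\rho_Y(x)$ be the radius of the smallest closed disk centered at $x$ that contains $q$ points of $Y$. The open disk of that radius contains at most $q-1<U/4$ of them. Define
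\[
r(x)=\max\{1,\ \dist(x,F),\ \rho_C(x)\}.
\]
Both $\rho_Y$ and $r$ are $1$-Lipschitz.

\begin{fact}\label{fact:few}
For every point $x$, fewer than $U/4$ clients $c$ satisfy $\rho_C(c)>0$ and $|c-x|\le\rho_C(c)/4$. Each of them has $\rho_C(c)\le\frac43\rho_C(x)$.
\end{fact}
\begin{proof}
For such a client, $\rho_C(x)\ge\frac34\rho_C(c)>|c-x|$.
\end{proof}

\subsection{Relaying Mass}

Let $\nu,\nu'$ be measures of equal mass on a finite set of labeled points. Write $W(\nu,\nu')$ for the $p$th root of the least cost of transporting $\nu$ to $\nu'$, where moving a unit from $x$ to $x'$ costs $|x-x'|^p$. This is the Wasserstein distance, and it satisfies the triangle inequality. The next lemma says that a flow with many hops can be realized if there is enough mass at the points it passes through.

\begin{lemma}\label{lem:relay}
Let $f\ge0$ be a flow on pairs of points whose outflow minus inflow at each $x$ is $\nu(x)-\nu'(x)$. Suppose that the outflow at each $x$ is at most $T\nu(x)$, where $T>1$. Then
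\[
W(\nu,\nu')^p\le p^p\,T^{p-1}\sum_{x,x'}f(x,x')\,|x-x'|^p .
\]
\end{lemma}
\begin{proof}
Let $\Phi$ denote the sum. Put $a_i=(1-1/T)^i$ and $\nu_i=a_i\nu+(1-a_i)\nu'$, so that $\nu_0=\nu$ and $\nu_i\to\nu'$. The flow $a_if/T$ changes $\nu_i$ into $\nu_{i+1}$. Its outflow is at most $a_i\nu\le\nu_i$, so it is a transport in which all mass moves at most once. Therefore
\[
W(\nu,\nu')\le\sum_{i\ge0}(a_i\Phi/T)^{1/p}\le pT\,(\Phi/T)^{1/p},
\]
where we used $(1-1/T)^{1/p}\le1-1/(pT)$.
\end{proof}

\section{Decompositions of Clustering Instances}\label{sec:dec}

Draw all segments between points of $C\cup F$, and let $G$ be the resulting plane graph. Put $\kappa=2^{-p-3}$. Subdivide the edges evenly into pieces of length at most $1/2$, finely enough that we can choose rational weights with
\[
\int_e r^{p-1}\,ds\ \le\ \omega(e)\ \le\ O(1)\int_e r^{p-1}\,ds
\qquad\text{and}\qquad \omega(e)\le\kappa .
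\]
Since the input points have polynomially bounded integer coordinates, $G$ has polynomial size and all weights are at least $n^{-O(1)}$. Let $\delta$ be the shortest-path metric of $(G,\omega)$. Each segment $[u,v]$ between input points is a path of $G$. We use the following result, for planar graphs only.

\begin{theorem}[Cohen-Addad, Le, Pilipczuk and Pilipczuk~\cite{CLPP}]\label{thm:embed}
Given an edge-weighted graph $G$ that excludes a fixed minor, and $\xi>0$, a randomized polynomial-time algorithm constructs an edge-weighted graph $H$ and a map $\varphi:V(G)\to V(H)$ with the following properties. For all $u,v$, the distance $\dist_H(\varphi(u),\varphi(v))$ is always at least $\dist_G(u,v)$, and its expectation is at most $(1+\xi)\dist_G(u,v)$. The treewidth of $H$ is polynomial in $1/\xi$, in $\log|V(G)|$, and in the logarithm of the ratio between the largest and smallest distances in $G$.
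\end{theorem}

\begin{lemma}\label{lem:hub}
We can sample a rooted forest $\mathcal T$ of depth $(\Lambda/\xi)^{O(1)}$, a map $\varphi:V(G)\to V(\mathcal T)$, a \emph{hub} $h_a\in V(G)$ for each node $a$, and numbers $X_e\ge0$ with $\mathbb E X_e\le\xi\omega(e)$, such that the following holds. For every walk $P$ from $u$ to $v$ in $G$, the nodes $\varphi(u)$ and $\varphi(v)$ have a common ancestor $a$ such that
\[
\delta(h_a,x)\le2\omega(e)+2X_e
\]
for some edge $e$ of $P$ and both its endpoints $x$. If $P$ has no edges, we can take $h_a=u$.
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:embed} to $(G,\omega)$. By recursively removing balanced separators, build a forest $\mathcal T$ on $V(H)$ of the stated depth in which every edge of $H$ joins a node to one of its ancestors. Every walk in $H$ then contains a node that is an ancestor of all its nodes. Let $h_a$ be the vertex of $G$ whose image is nearest to $a$ in $H$. For $e=xx'$ let $X_e=\dist_H(\varphi(x),\varphi(x'))-\delta(x,x')$.

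Replace each edge of $P$ by a shortest path in $H$, and let $a$ be the topmost node of the resulting walk. If $a$ lies on the path for $e$, then for either endpoint $x$ of $e$ we have $\delta(h_a,x)\le2\dist_H(a,\varphi(x))\le2\omega(e)+2X_e$.
\end{proof}

We call $h_a$ the \emph{hub of $P$}, and we say that it \emph{belongs to} $e$. Writing $\omega(P)$ and $X(P)$ for sums over the edges of $P$, every vertex $x$ of $P$ satisfies
\begin{equation}\label{eq:hub}
\delta(h_a,x)\le3\omega(P)+2X(P).
\end{equation}
For $t\ge1$, call a path \emph{$t$-safe} if $X_e\le\kappa\min\{t,r(x)\}\,r(x)^{p-1}$ for each of its edges $e$ and each endpoint $x$ of $e$.

\begin{lemma}\label{lem:safe}
A hub that belongs to an edge of a $t$-safe path is within Euclidean distance $t/2$ of that path. A path $J$ of Euclidean length $|J|$ fails to be $t$-safe with probability $O(\xi)\left(|J|/t+\int_Jds/r\right)$.
\end{lemma}
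\begin{proof}
Let $x$ be an endpoint of the edge and $m=\min\{t,r(x)\}\ge1$. The hub is at $\delta$-distance at most $4\kappa m\,r(x)^{p-1}$ from $x$. Any path that gets to Euclidean distance $m/2$ from $x$ has weight at least $(m/2)(r(x)/2)^{p-1}$, which is larger. The second claim follows from Markov's inequality and a union bound, since $r$ varies by a bounded factor along an edge.
\end{proof}

\subsection{The Relaxed Instance}

Let $L$ be any solution, and write $L(c)$ for the center that serves $c$. Set
\[
\Psi=\cost(L)+n^2,\qquad N=(\Lambda^2/\eps)^p,\qquad M=N^p,\qquad\theta=\eps/M .
\]
Let $Q=\Lambda\theta^{-O(1)}$ be given by Proposition~\ref{prop:steps}. Choose $\xi=(\eps/\Lambda)^{O(1)}$ so that the probability in Lemma~\ref{lem:safe} is at most $\theta$ whenever $|J|/t\le1/\eps$ and $\int_Jds/r\le Q$.

Each client and each candidate has a \emph{home} in $V(G)$, which is normally its own location. The exception is a client $c$ with $|c-L(c)|\le r(c)/2$ for which $[c,L(c)]$ is not $(1+|c-L(c)|)$-safe. Its home is $L(c)$. This happens with probability at most $\theta$.

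Each node $a$ of $\mathcal T$ has $O(\Lambda/\eps)$ \emph{channels}. There is a channel $(a,\beta)$ for each power $\beta$ of $1+\eps$ between $1$ and twice the diameter of the square, and one more channel $(a,*)$. A client or candidate with home $v$ may use the channels of $\varphi(v)$ and of its ancestors. Connecting a client $c$ to a center $j$ through a channel costs a \emph{fee}, which is the sum of two parts:
\[
\begin{array}{c|c|c}
\text{channel}&\text{client's part}&\text{center's part}\\\hline
(a,\beta)&(|c-h_a|+\beta)^p&M\min\{\delta(y,j):|y-h_a|\le\beta\}\\
(a,*)&\min_y\{|c-y|^p+M\delta(y,h_a)\}&M\delta(h_a,j)
\end{array}
\]
Here $y$ ranges over $V(G)$. A \emph{relaxed solution} is a solution together with, for each client, a channel that both the client and its center may use. Its \emph{value} is the total fee. For either kind of channel, the minimizing $y$ gives a vertex $y_c$ with
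\begin{equation}\label{eq:fee}
|c-y_c|^p+M\delta(y_c,\sigma(c))\ \le\ \text{fee of }c .
\end{equation}

\begin{lemma}\label{lem:good}
With probability at least $1/2$ there is a relaxed solution of value at most $\opt+O(\eps)\Psi$.
\end{lemma}

\begin{proof}
\emph{The target.} If $\lambda\ge U/2$, let $S$ be an optimal solution. If $\lambda=0$, we first set some centers aside. Write $\opt_i$ for the optimum with $i$ centers, and let $m\ge0$ be the largest integer with $\opt_{k-m}\le12^p\Psi$. Let $\zeta=\frac12(\eps/13)^p$, and let $S$ be an optimal solution with $k-\lfloor\zeta m\rfloor$ centers. Proposition~\ref{prop:save} gives $\cost(S)^{1/p}\le\opt^{1/p}+\eps\Psi^{1/p}$.

In both cases $\cost(S)\le\opt+O(\eps)\Psi$, and $S$ does not depend on the random choices. Put
\[
D_c=|c-S(c)|,\qquad b_c=1+|c-L(c)|+D_c .
\]
By Minkowski's inequality, $\sum_cb_c^p\le4^p\Psi$.

\smallskip
\emph{Sparse and dense clients.} A center of $L$ or $S$ is \emph{heavy} if it serves at least $U/2$ clients, and \emph{light} otherwise. A client $c$ is \emph{sparse} if $r(c)>8b_c$ and no heavy center lies within $r(c)/4$ of it. Otherwise it is \emph{dense}. If $\lambda\ge U/2$, all clients are dense. Note that $r(c)>8b_c$ implies $r(c)=\rho_C(c)$.

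A heavy center $j$ serves more than $U/4$ clients at distance at least $\rho_C(j)$. By Fact~\ref{fact:few}, the sum of $r(c)^p$ over the clients with $r(c)>8b_c$ and $|c-j|\le r(c)/4$ is therefore at most $(4/3)^p$ times the cost of the cluster of $j$. Hence
\begin{equation}\label{eq:dense}
\sum_{c\text{ dense}}(r(c)+b_c)^p=O(\Psi).
\end{equation}

\smallskip
\emph{The centers.} Let $L_0$ be the set of centers of $L$ that serve a sparse client. For $\ell\in L_0$, let $o_\ell$ be a center of $S$ nearest to $\ell$. Then $|\ell-o_\ell|\le b_c$ for every client $c$ of $\ell$. Taking $c$ sparse, the segment $[\ell,o_\ell]$ lies within $2b_c<r(c)/4$ of $c$. So $\ell$ and $o_\ell$ are light, $|\ell-o_\ell|\le r(o_\ell)$, and $\int ds/r\le1$ along the segment. Call $\ell$ \emph{cut} if this segment is not $(1+|\ell-o_\ell|)$-safe. This has probability at most $\theta$.

Call $\ell$ \emph{shared} if $o_\ell=o_{\ell'}$ for another $\ell'\in L_0$, and \emph{private} otherwise. We claim that at most $3m$ centers are shared. Pair up shared centers that have the same $o_\ell$, so that the number of pairs is at least a third of the number of shared centers. In each pair, close the center farther from $o_\ell$ and give its clients to the other one. Both are light, so this turns $L$ into a solution with fewer centers, of cost at most $\sum_c(3b_c)^p\le12^p\Psi$. So there are at most $m$ pairs, which proves the claim.

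Now modify $S$. For each private cut $\ell$, move $o_\ell$ to the location of $\ell$. For each shared cut $\ell$, open a new center there. By Markov's inequality we open more than $\zeta m$ new centers with probability at most $3\theta/\zeta\le1/4$. Otherwise we have at most $k$ centers, and we add empty ones to reach $k$. The \emph{fallback} of $\ell\in L_0$ is $o_\ell$ if $\ell$ is not cut, and the center just placed at $\ell$ if it is.

\smallskip
\emph{Lucky clients.} For each client choose a vertex $v_c$ of $[c,S(c)]$ as follows.
\begin{itemize}
\item If $c$ is sparse, let $v_c=S(c)$.
\item If $c$ is dense and crowded in the sense of Proposition~\ref{prop:steps}, let $v_c=c$.
\item Otherwise let $v_c$ be the last vertex within distance $(1-\theta)D_c$ of $c$.
\end{itemize}
In each case $\int ds/r\le Q$ along $[c,v_c]$. Let $I_c=[v_c,S(c)]$. Then $\omega(I_c)$ is zero in the first case, $O(D_c(r(c)+b_c)^{p-1})$ in the second, and at most $O(\theta)(r(c)+b_c)^p+1$ in the third. Proposition~\ref{prop:steps}, H\"older's inequality and~\eqref{eq:dense} give
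\begin{equation}\label{eq:tails}
\sum_c\omega(I_c)\le O(\theta)\Psi+n=O(\theta)\Psi .
\end{equation}

Call $c$ \emph{lucky} if its home is $c$, the center $S(c)$ was not moved, and $[c,v_c]$ is $(1+\eps D_c)$-safe. A client is unlucky with probability at most $3\theta$. We assign a lucky client to $S(c)$, through the hub $h=h_a$ of $[c,S(c)]$.

If $h$ belongs to an edge of $I_c$, we use $(a,*)$, and take $y=v_c$ to bound the fee by~\eqref{eq:hub}. Otherwise Lemma~\ref{lem:safe} gives $|c-h|+|h-v_c|\le(1+\eps)D_c+1$, and we use $(a,\beta)$ with the least $\beta\ge|h-v_c|$. In both cases the fee is at most
\begin{equation}\label{eq:lucky}
((1+3\eps)D_c+3)^p+O(M)\,(\omega(I_c)+X(I_c)).
\end{equation}

\smallskip
\emph{Unlucky dense clients.} Such a client stays with $S(c)$, wherever that center now is. Let $P_c$ be the walk along segments from $L(c)$ to $c$ to $S(c)$, continued to $\ell$ if $S(c)=o_\ell$ for a private $\ell$. This walk is not random. Its Euclidean length is $O(r(c)+b_c)$, so $\omega(P_c)=O((r(c)+b_c)^p)$. Take the hub $h_a$ of the subwalk from the home of $c$ to the location of its center, and use $(a,*)$. Taking $y=c$ and applying~\eqref{eq:hub}, the fee is $O(M)(\omega(P_c)+X(P_c))$.

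\smallskip
\emph{Unlucky sparse clients.} Such a client goes to the fallback of $\ell=L(c)$. The walk from its home to this fallback contains $[c,\ell]$ only if that segment is safe, and $[\ell,o_\ell]$ only if that segment is safe. So its hub is within $O(b_c)$ of $c$, and a channel $(a,\beta)$ gives a fee of $O(b_c^p)$.

A fallback is new or light. Each client $c$ sent to it lies within $2b_c<\rho_C(c)/4$ of it, so by Fact~\ref{fact:few} there are fewer than $U/4$ of them. Hence the capacities hold. If $\lambda\ge U/2$, no client changes its center, so the lower bounds hold too.

\smallskip
\emph{The value.} The first terms in~\eqref{eq:lucky} sum to at most $\cost(S)+O(\eps)\Psi$. By~\eqref{eq:dense} and~\eqref{eq:tails}, all other fees have total expectation $O(M(\theta+\xi))\Psi=O(\eps)\Psi$. They exceed four times this bound with probability at most $1/4$. A union bound completes the proof.
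\end{proof}

\section{Structural Results}\label{sec:struct}

\subsection{Optimal Assignments Avoid Dense Areas}

Given a solution $S$ and $\theta\in(0,1/2)$, let $D_c=|c-S(c)|$, and let $J_c$ be the initial part of $[c,S(c)]$ of length $(1-\theta)D_c$.

\begin{proposition}\label{prop:steps}
There is $Q=\Lambda\theta^{-O(1)}$ with the following property. Let $S$ be optimal for its number of centers, and call $c$ \emph{crowded} if $\int_{J_c}ds/r>Q$. Then $\sum_{c\text{ crowded}}D_c^p=O(\theta^p)\cost(S)$.
\end{proposition}

\begin{proof}
Let $\gamma=(p-1)\theta/(7p)$, $\gamma'=\theta^p/(5p3^p)$ and $m=(\theta\gamma)^{-p}(\gamma')^{-4}$. For a client $c$, let $x_t$ be the point of $J_c$ at distance $t$ from $c$.

\smallskip
\emph{Step 1: if $t>0$ and a client $c'$ has $|c'-x_t|\le\gamma t$, then $D_{c'}>\gamma D_c$.}
Scale so that $D_c=1$, and suppose $D_{c'}\le\gamma$. Exchange the centers of $c$ and $c'$. Then $c'$ pays at most $(1-(1-\gamma)t)^p\le1-(1-\gamma)t$, and $c$ pays at most $((1+\gamma)t+D_{c'})^p\le D_{c'}^p+g(t)$, where $g(t)=((1+\gamma)t+\gamma)^p-\gamma^p$. The function $g$ is convex and $g(0)=0$, so
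\[
\frac{g(t)}t\le\frac{g(1-\theta)}{1-\theta}\le\frac{(1-\theta+2\gamma)^p}{1-\theta}\le e^{-(p-1)\theta+4p\gamma}=e^{-3p\gamma}<1-\gamma .
\]
The exchange lowers the cost, which is a contradiction.

\smallskip
\emph{Step 2: a crowded client has many witnesses.}
Let $T_c=\{t:r(x_t)\le\gamma t\}$. A \emph{witness} of $c$ is a client within $r(x_t)$ of $x_t$ for some $t\in T_c$. Let $W_c$ be the multiset of witnesses. Each $c'\in W_c$ lies within $2D_c$ of $c$, and has $D_{c'}>\gamma D_c$ by Step~1.

Outside $T_c$ we have $r(x_t)\ge\max\{1,\gamma t\}$, so this part of $J_c$ contributes $O(\Lambda/\gamma)$ to $\int ds/r$. Every $t\in T_c$ has at least $q$ witnesses within $r(x_t)$ of $x_t$, so
\[
q\int_{T_c}\frac{dt}{r(x_t)}\le\sum_{c'\in W_c}\int_0^{|J_c|}\frac{dt}{\max\{1,|c'-x_t|\}}=O(\Lambda|W_c|).
\]
Let $Q$ be a large enough multiple of $\Lambda(m+1/\gamma)$. Then every crowded $c$ has $|W_c|\ge mU$. In particular $T_c\neq\emptyset$. Since $r\ge\dist(\cdot,F)$, this implies
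\begin{equation}\label{eq:cand}
\dist(c,F)\le(1+\gamma)(1-\theta)D_c\le(1-\theta/2)D_c .
\end{equation}

\smallskip
\emph{Step 3: few crowded clients of one scale lie close together.}
For a center $j$ that serves some client, let $R_j^p$ be the average cost of its clients. The clients with $D_c<\theta R_{S(c)}$ cost at most $\theta^p\cost(S)$ in total, and we discard them. Fix $R$, and consider the remaining crowded clients with $D_c\in[R,2R)$. Partition the plane into square cells of diameter $\gamma'R$.

Suppose that $2U$ of these clients lie in one cell, and that their centers also lie in one cell. Let $c_0$ be one of them, and let $j=S(c_0)$ serve $u$ clients. Pick $u$ of the $2U$ clients that $j$ does not serve. Move $j$ to the candidate nearest to $c_0$, assign the picked clients to it, and give their former places to the former clients of $j$. No cluster size changes.

By~\eqref{eq:cand}, the distance of each picked client drops by at least $\theta R/2-3\gamma'R\ge\theta R/4$. The total gain is at least $u\theta R^p/4$. Each former client of $j$ travels at most $\gamma'R$ farther, and $R_j\le2R/\theta$. By Minkowski's inequality the total loss is at most
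\[
u\left((R_j+\gamma'R)^p-R_j^p\right)\le u\,p\,\gamma'R\,(3R/\theta)^{p-1}<u\theta R^p/4 .
\]
This contradicts optimality. Counting pairs of cells, any disk of radius $4R$ contains $O(U/(\gamma')^4)$ of the clients under consideration.

\smallskip
\emph{Step 4: charging.}
Each remaining crowded client spreads its cost evenly over its witnesses. Group these clients by the power of two $R$ with $D_c\in[R,2R)$. A client $c'$ is charged only at scales $R<D_{c'}/\gamma$. At each of them it is charged by $O(U/(\gamma')^4)$ clients, and at most $(2R)^p/(mU)$ by each. Its total charge is $O(D_{c'}^p/(m\gamma^p(\gamma')^4))=O(\theta^pD_{c'}^p)$.
\end{proof}

\subsection{Setting Centers Aside}

\begin{proposition}\label{prop:save}
Let $\lambda=0$, $m\ge1$ and $0\le i\le m/2$, and suppose there is a solution with $k-m$ centers. Then
\[
\opt_{k-i}^{1/p}\le\opt_k^{1/p}+(2i/m)^{1/p}\left(\opt_k^{1/p}+\opt_{k-m}^{1/p}\right).
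\]
\end{proposition}
\begin{proof}
Let $S$ and $S'$ be optimal with $k$ and $k-m$ centers. The clients define a transport from the loads of $S$ to the loads of $S'$, of cost at most $(\opt_k^{1/p}+\opt_{k-m}^{1/p})^p$. Take a basic optimal transport. It is integral, and its support is a forest on the disjoint union of $S$ and $S'$.

A \emph{saver} is a set $Z\subseteq S$ with fewer than $|Z|$ neighbors in this forest. We will find at least $m/2$ disjoint savers. Given these, take the $i$ savers whose incident edges carry the least cost, replace each by its neighbors, and let its clients follow the transport. This saves at least $i$ centers, and Minkowski's inequality gives the bound.

Root each tree and work upwards. A vertex of $S'$ pairs up its \emph{good} children. If their number is odd, the unpaired one is its \emph{leftover}. A vertex $v\in S$ is good if each of its children has a leftover. In that case let $Z(v)$ consist of $v$ and the sets $Z(v')$ of these leftovers $v'$. By induction, $Z(v)$ has $|Z(v)|-1$ neighbors apart from the parent of $v$. So $Z(v)\cup Z(v')$ is a saver for each pair $v,v'$, and $Z(v)$ is a saver for each good root $v$. These savers are disjoint.

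Every vertex of $S$ that is neither paired nor a good root is a leftover or is not good. Map a leftover to its parent, and map a vertex that is not good to a child without a leftover. This map into $S'$ is injective. So at least $m$ vertices are paired or are good roots, which gives at least $m/2$ savers.
\end{proof}

\subsection{Repairing a Relaxed Solution}

\begin{proposition}\label{prop:repair}
Let $\sigma$ be a solution. For each client $c$, let $\Gamma_c$ be a path in $G$ from some vertex $y_c$ to $\sigma(c)$. Put
\[
A=\sum_c|c-y_c|^p,\qquad B=\sum_c\int_{\Gamma_c}r^{p-1}\,ds,\qquad E=N^{p-1}B+A/N+n,
\]
where $N\ge2$. In polynomial time we can find a solution with the same cluster sizes as $\sigma$ and with cost at most $\left(A^{1/p}+O(\Lambda^2)E^{1/p}\right)^p$.
\end{proposition}

\begin{proof}
Let $Y$ be the multiset of the points $y_c$. It suffices to find centers with the given loads whose Wasserstein distance from $Y$ is $O(\Lambda^2)E^{1/p}$. The triangle inequality and a minimum-cost flow then give the solution. We have to relay through $Y$ and not through $C$, so we use the scale
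\[
s(x)=\max\{1,\ \dist(x,F),\ \rho_Y(x)\}.
\]

\smallskip
\emph{Step 1: a graph of nodes.}
Cut each $\Gamma_c$ into \emph{pieces}. A piece that starts at $x$ ends when it first reaches distance $s(x)/10$ from $x$, and is then called \emph{full}. The last piece may end earlier. A client is \emph{long} if it has a full piece, and \emph{short} otherwise.

Among the points of $Y$, the centers and the endpoints of pieces, choose a maximal set of \emph{nodes} $z$ whose disks of radius $s(z)/100$ are disjoint. Each such point $x$ then has a node $\pi(x)$ within distance $\min\{s(x),s(\pi(x))\}/49$. A packing argument gives the following for every point $x$ and constant $a$:
\begin{equation}\label{eq:pack}
\#\{z:|x-z|\le a\,s(z)\}=O(\Lambda),\quad\text{and this number is }O(1)\text{ if }a\le1/2 .
\end{equation}
Indeed, there are $O(1)$ such nodes for each dyadic range of $s(z)$, and for $a\le1/2$ only $O(1)$ ranges occur.

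Join nodes $z,z'$ by an edge of \emph{price} $s(z)^p+s(z')^p$ if $|z-z'|\le\frac12\min\{s(z),s(z')\}$. Degrees are bounded. Applying $\pi$ to the endpoints of the pieces of a long client gives a walk from $\pi(y_c)$ to $\pi(\sigma(c))$. Let $g(e)$ be the number of times these walks traverse $e$.

A long client \emph{belongs} to $\pi(y_c)$, and a short client belongs to $\pi(\sigma(c))$. If $c$ belongs to $z$, then $|y_c-z|\le s(z)/5$.

\smallskip
\emph{Step 2: paying for the walks.}
Call a node $z$ \emph{deserted} if $s(z)>\max\{1,\dist(z,F)\}$ and at least $Nq$ clients lie within $s(z)/2$ of $z$. Fewer than $q$ points of $Y$ are closer than $s(z)$ to such a node. So at least $(N-1)q$ of those clients have $|c-y_c|\ge s(z)/2$. By~\eqref{eq:pack} each client is counted $O(1)$ times, and hence
\begin{equation}\label{eq:desert}
\sum_{z\text{ deserted}}U s(z)^p=O(A/N).
\end{equation}

Now consider a piece that starts at $x$, where $z=\pi(x)$ is not deserted. Let $\ell$ be the distance between its ends. We claim that
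\begin{equation}\label{eq:piece}
\ell^p=O(N^{p-1})\int_{\text{piece}}r^{p-1}\,ds .
\end{equation}
If $s(z)=\max\{1,\dist(z,F)\}$, then $r\ge s(z)/2\ge\ell$ on the piece, and the claim is clear. Otherwise fewer than $Nq$ clients lie within $s(z)/2$ of $z$. Let $\varrho=\ell/(8N)$. Every point of the piece with $r\le\varrho$ has $q$ of these clients within distance $\varrho$. So a maximal family of such points with disjoint disks of radius $\varrho$ has fewer than $N$ members, and all such points are covered by fewer than $N$ disks of radius $2\varrho$. The distances from $x$ to the points of these disks form a set of measure at most $4\varrho N=\ell/2$. Hence $r>\varrho$ on a part of the piece of length at least $\ell/2$. This proves~\eqref{eq:piece}.

We obtain two bounds:
\begin{gather}
\sum_{c\text{ short}}|y_c-\sigma(c)|^p+\sum_{c\text{ long}}s(y_c)^p=O(E),\label{eq:a}\\
\sum_e\min\{g(e),U\}\cdot\mathrm{price}(e)=O(E).\label{eq:b}
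\end{gather}
For~\eqref{eq:a}, apply~\eqref{eq:piece} to the first piece of $c$ if $\pi(y_c)$ is not deserted. A deserted node is $\pi(y_c)$ for fewer than $q$ clients, so~\eqref{eq:desert} pays for the others. For~\eqref{eq:b}, use~\eqref{eq:desert} to pay for the edges that touch a deserted node or a neighbor of one. Charge every other traversal to its own piece by~\eqref{eq:piece}, or to the preceding piece if its own is not full.

\smallskip
\emph{Step 3: rich nodes.}
We claim that every node $z$ has a node $z^*$ within distance $O(s(z))$ to which $\Omega(q)$ clients belong. We call such a node \emph{rich}. Start at $x=z$. While some $y\in Y$ within $s(x)$ of $x$ has $s(y)\le s(x)/2$, move to $y$. We stop at a point $x$ within $2s(z)$ of $z$, with $s(x)\le s(z)$. The $q$ points of $Y$ nearest to $x$ lie within $s(x)$ of it, and their scales are between $s(x)/2$ and $2s(x)$. Their clients thus belong to $O(1)$ nodes, which proves the claim. By~\eqref{eq:pack}, each node is $z^*$ for $O(\Lambda)$ nodes $z$.

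\smallskip
\emph{Step 4: removing the overload.}
Call an edge \emph{thin} if $g(e)<\tau$ and \emph{thick} otherwise, where $\tau$ is a small enough constant multiple of $q/\Lambda$. For each endpoint $z$ of a thick edge, add a \emph{link} from $z$ to $z^*$, of price $s(z)^p$. The components formed by the thick edges and the links are the \emph{blocks}. By~\eqref{eq:b},
\begin{equation}\label{eq:blocks}
U\cdot(\text{total price of the thick edges and links})=O(\Lambda E).
\end{equation}

Call a client \emph{free} if it is long or belongs to a node of a block. The other clients keep their centers, and a center $j$ stays in place if $\pi(j)$ is in no block. We construct a flow in which each free client supplies one unit at its node, and each center absorbs as many units as it had free clients. Keep all traversals of thin edges and delete all traversals of thick edges. Flow is still conserved outside the blocks. We now treat each block.

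The thin traversals take $O(\tau)$ units out of each node $z$ of the block. If $z$ is an endpoint of a thick edge, we supply these units from the clients of $z^*$, over the link. Otherwise $z$ is itself rich, and supplies them from its own clients. A rich node is asked for $O(\Lambda\tau)$ units in total, and by the choice of $\tau$ it has that many.

Each node of the block now holds a nonnegative number of units, namely its remaining clients and its thin arrivals. Thick traversals do not enter or leave the block. So the total number of units held equals the total load under $\sigma$ of the centers $j$ with $\pi(j)$ in the block.

List these centers, and process a rooted spanning tree of the block from the leaves up. While the current node $z$ holds at least $U$ units, take the next center from the list, move it to the candidate nearest to $z$, and let it absorb a number of units equal to its load. Pass the remaining units, fewer than $U$, to the parent. At the root, place all remaining centers. They absorb exactly the remaining units.

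Every thick edge and link now carries $O(U)$ units. By~\eqref{eq:b} and~\eqref{eq:blocks}, the flow has total price $O(\Lambda E)$. At most $O(\Lambda U)$ units enter or leave any node, and every center is within $s(z)$ of its node $z$.

\smallskip
\emph{Step 5: realizing the flow.}
First we check that the sum of $s(z)^p$ over the free clients, where $z$ is the node of the client, is $O(\Lambda E)$. For long clients this follows from~\eqref{eq:a}. If a short client belongs to $z$, then $\dist(z,F)<s(z)$. So either $s(z)=1$, and such clients contribute at most $n$ in total, or $s(z)=\rho_Y(z)$. In the latter case fewer than $q$ clients belong to $z$, and~\eqref{eq:blocks} pays for them.

Decompose the flow into one path for each free client, and discard cycles. If a client is not free, or its path has no edges, send its unit directly from $y_c$ to its center. Otherwise send it from $y_c$ through the nodes of its path to its center, replacing each node $z$ by a uniformly random one of the $q$ points of $Y$ nearest to $z$. These points lie within $s(z)$ of $z$.

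Let $f$ be the expectation of the resulting flow on points. By the bounds above and~\eqref{eq:a}, we have $\sum f(x,x')|x-x'|^p=O(\Lambda E)$. By~\eqref{eq:pack} each point of $Y$ stands in for $O(\Lambda)$ nodes, so its outflow is at most $1+O(\Lambda)\cdot O(\Lambda U)/q=O(\Lambda^2)$. Centers have no outflow. Lemma~\ref{lem:relay} now gives a transport from $Y$ to the centers of cost $O(\Lambda^{2p-1}E)$, as required.
\end{proof}

\section{A QPTAS in the Plane -- Proof of Theorem~\ref{thm:main}}\label{sec:qptas}

\begin{lemma}\label{lem:dp}
A relaxed solution of minimum value, if one exists, can be found in time $n^{(\Lambda/\eps)^{O(1)}}$.
\end{lemma}
\begin{proof}
A fee is the sum of a part that depends only on the client and the channel, and a part that depends only on the center and the channel. So it suffices to make the following choices. Each client picks a channel. Each candidate picks a number $i$ of centers and a number of places on each of its channels, with between $i\lambda$ and $iU$ places in total. There must be $k$ centers, and each channel must have as many clients as places. Any pairing within the channels then has the same value.

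Put each client and candidate with home $v$ at the node $\varphi(v)$. A table entry for a node $a$ specifies the number of centers in its subtree. For each channel of a proper ancestor of $a$, it also specifies the number of clients minus the number of places in the subtree. The entry stores the least total fee of choices in the subtree that produce these numbers and balance all channels of the nodes in the subtree.

To compute the table of $a$, add the clients, candidates and children of $a$ one at a time, keeping track also of the channels of $a$. Then retain the entries in which those channels are balanced. A root-to-leaf path has $(\Lambda/\eps)^{O(1)}$ channels, and each counter lies in $[-n,n]$. This gives the running time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
One \emph{round} starts from a solution $L$. It samples the decomposition, solves the relaxed instance by Lemma~\ref{lem:dp}, and applies Proposition~\ref{prop:repair}. For this last step we take $y_c$ from~\eqref{eq:fee}, and let $\Gamma_c$ be a $\delta$-shortest path from $y_c$ to $\sigma(c)$. The result replaces $L$ if it is cheaper.

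By Lemma~\ref{lem:good} and~\eqref{eq:fee}, with probability at least $1/2$ we have
\[
A+MB\le\opt+O(\eps)\Psi=O(\Psi).
\]
In that case $E=(MB+A+Nn)/N=O(\Psi/N)$, so $\Lambda^2E^{1/p}=O(\eps)\Psi^{1/p}$. The repaired solution then costs at most
\[
\left(A^{1/p}+O(\eps)\Psi^{1/p}\right)^p\le\opt+O(\eps)\left(\cost(L)+n^2\right).
\]
It has $k$ centers and the cluster sizes of the relaxed solution, so it meets all constraints.

Start from an arbitrary solution, whose cost is $n^{O(1)}$. After $O(\log n)$ successful rounds the bound~\eqref{eq:goal} holds. So $O(\log n)$ rounds suffice with probability $1-n^{-5}$, which allows a union bound over the subinstances of Section~\ref{sec:prelim}. Rescaling $\eps$ completes the proof.
\end{proof}

\section{Hardness in $\R^3$ -- Proof of Theorem~\ref{thm:hard}}\label{sec:hard}

Vertex cover is APX-hard in cubic graphs~\cite{AK}. Hence there is $\alpha\in(0,1)$ such that, given a cubic graph with $m$ edges and an integer $t$, it is NP-hard to distinguish the following cases: some $t$ vertices cover all edges, or every $t$ vertices miss at least $\alpha m$ edges.

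Take a crossing-free drawing of the graph along the lines of a grid of polynomial size in $\R^3$, and scale it up. On each edge $e$, choose a grid point $x_e$ in the middle of a straight part, and erase the open segment of length $2$ centered at $x_e$. What remains is one tree $T_v$ for each vertex $v$. The trees are at distance at least $1$ from each other. The point $x_e$ is at distance $1$ from the trees of the two ends of $e$, and at distance at least $2$ from all other trees. Let $\ell$ be the total length of the trees.

Place \emph{sites} along the trees at spacing $1/g$, where $g$ is a polynomially bounded integer with $3\ell g^{1-p}\le\alpha m/2$. Put $U=2m$ clients and two candidates at each site, and put one client at each $x_e$. (The two candidates can be made distinct points by a negligible perturbation.) Let $k$ be the number of sites plus $t$.

Suppose that $t$ vertices cover all edges. Open one center at each site, and one more on the tree of each vertex in the cover. Assign each $x_e$ to the nearest site on the tree of a vertex that covers $e$. Pass the excess from site to site until it reaches the extra center of that tree. Each site passes on at most three clients, so the cost is at most $m+3\ell g^{1-p}\le(1+\alpha/2)m$.

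Now suppose that every $t$ vertices miss at least $\alpha m$ edges, and consider a solution of cost below $2m$. Each tree has at least as many centers as sites, since otherwise $U=2m$ of its clients would each pay at least $1$. So at most $t$ trees have spare capacity, and at least $\alpha m$ edges $e$ have no such tree at either end. For each of these edges, either $x_e$ pays at least $2$, or it takes a place on a tree without spare capacity. Each place taken in this way forces one more client of that tree to be served on another tree, at a cost of at least $1$. Every $x_e$ pays at least $1$ in any case, so the total cost is at least $(1+\alpha)m$. \qed

\begin{thebibliography}{99}\small
\bibitem{ABM} M.~Adamczyk, J.~Byrka, J.~Marcinkowski, S.~M.~Meesum and M.~W{\l}odarczyk. Constant-factor FPT approximation for capacitated $k$-median. ESA 2019.
\bibitem{AK} P.~Alimonti and V.~Kann. Some APX-completeness results for cubic graphs. \emph{Theoretical Computer Science}, 2000.
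\bibitem{ARR} S.~Arora, P.~Raghavan and S.~Rao. Approximation schemes for Euclidean $k$-medians and related problems. STOC 1998.
\bibitem{BNSWW} M.~de Berg, F.~van Nijnatten, R.~Sitters, G.~J.~Woeginger and A.~Wolff. The traveling salesman problem under squared Euclidean distances. STACS 2010.
\bibitem{CMD} K.~Cheng, G.~Mo and H.~Ding. Constant-factor approximation for capacitated clustering in low dimension with $(1+\epsilon)k$ centers. arXiv:2610.40625, 2026.
\bibitem{CMS} T.~Chu, G.~L.~Miller and D.~R.~Sheehy. Exact computation of a manifold metric, via Lipschitz embeddings and shortest paths on a graph. SODA 2020.
\bibitem{CA} V.~Cohen-Addad. Approximation schemes for capacitated clustering in doubling metrics. SODA 2020. Our references are to arXiv:1812.07721.
\bibitem{CFS} V.~Cohen-Addad, A.~E.~Feldmann and D.~Saulpic. Near-linear time approximation schemes for clustering in doubling metrics. \emph{Journal of the ACM}, 2021.
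\bibitem{CKM} V.~Cohen-Addad, P.~N.~Klein and C.~Mathieu. Local search yields approximation schemes for $k$-means and $k$-median in Euclidean and minor-free metrics. FOCS 2016.
\bibitem{CLPP} V.~Cohen-Addad, H.~Le, Ma.~Pilipczuk and Mi.~Pilipczuk. Planar and minor-free metrics embed into metrics of polylogarithmic treewidth with expected multiplicative distortion arbitrarily close to 1. FOCS 2023.
\bibitem{DL} H.~Dai and S.~Li. Simpler algorithms for capacitated $k$-median with $(1+\epsilon)$-violations using new inequalities. arXiv:2610.23348, 2026.
\bibitem{FRS} Z.~Friggstad, M.~Rezapour and M.~R.~Salavatipour. Local search yields a PTAS for $k$-means in doubling metrics. FOCS 2016.
\bibitem{FH} R.~G.~Fryer and R.~Holden. Measuring the compactness of political districting plans. \emph{Journal of Law and Economics}, 2011.
\bibitem{PTW} M.~P\'al, \'E.~Tardos and T.~Wexler. Facility location with nonuniform hard capacities. FOCS 2001.
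\bibitem{Pey} R.~Peyre. Comparison between $W_2$ distance and $\dot H^{-1}$ norm, and localization of Wasserstein distance. \emph{ESAIM: Control, Optimisation and Calculus of Variations}, 2018.
\end{thebibliography}
\end{document}
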